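# Closed-form stability map and deterministic access for cnoidal waves (Turing rolls) in blue-detuned microresonators

Claude

*Autonomous unpublished manuscript*

**The regions in which cnoidal waves of the Lugiato-Lefever equation are stable have been charted by computation. We derive them in closed form, with proofs, in the limit of large blue detuning. Four explicit inequalities decide the stability of a wave of finite amplitude, uniformly in its periodicity and in the ring circumference, and we also obtain the growth rate of each instability. On long rings the stable region is a curvilinear triangle, and the belt of stable cnoidal waves ends at $[(2+\sqrt5)/4]^{1/4}$ times the threshold pump amplitude. On a fixed ring, stable waves exist at any multiple of the threshold, and the periodicities at which the pump generates a secondary comb solve a Pell equation. We give explicit conditions under which an empty cavity with small generic noise evolves into a cnoidal wave of prescribed periodicity. On long rings, by contrast, the wave with the fastest-growing wavenumber is unstable.**

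## 1. INTRODUCTION

Cnoidal waves, also called Turing rolls or primary combs, are the stationary periodic solutions of the Lugiato-Lefever equation (LLE) [1]. Qi et al. [2] computed where they are stable as the detuning, the pump amplitude, and the circumference vary. They found a U-shaped belt of stable regions, bounded by saddle-node, transcritical, and Hopf bifurcations, and their simulations showed that raising the pump power gives access to these waves. Related computations appear in [3–5]. Such maps must be recomputed for each circumference and periodicity.

Rigorous stability results cover small parts of the parameter space. Delcey and Haragus [6] treated waves of small amplitude near the Turing threshold. Hakkaev et al. [7] obtained large waves that are stable to perturbations of the same period. Bengel and de Rijk [8] constructed soliton trains at large red detuning that are stable on the whole line, for sequences of large periods. A recent account of this literature is in [9]. To our knowledge, no earlier work derives a complete stable region at finite amplitude, or proves that such a wave is reached from an empty cavity.

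We do both on the blue-detuned arm of the belt. Several ingredients are old. Three-mode truncations of the LLE were studied in [10, 11], and mixing of the pump with primary comb lines was discussed as a source of secondary lines in [12]. Our long-wave dispersion relation is that of parametrically driven counterpropagating waves, whose sideband instabilities have been studied in envelope equations [13, 14]. Here we control the entire spectrum of the LLE, uniformly in the circumference. This matters because the top of the belt is set by a resonance that neither the three-mode model nor the envelope equations contain.

In Sec. 2, we introduce the equations and the family of waves. In Sec. 3, we give the stability map and the result on access. In Sec. 4, we consider long rings, and Sec. 5 concludes. All proofs are in the Supplement. No numerical computation is used.

## 2. BASIC EQUATIONS, NORMALIZATIONS, AND THE CNOIDAL WAVE FAMILY

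We use the normalization of [2],

$$\psi_t=i\psi_{xx}+i|\psi|^2\psi-(1+i\alpha)\psi+F, \tag{1}$$

on a ring of circumference $L$, with detuning $\alpha$ and pump $F>0$. A wave of periodicity $N$ has wavenumber $k=2\pi N/L$. We write $L=\infty$ for the whole line, where $k$ is arbitrary. On the line, continuous waves lose stability at $F_{\rm th}=[1+(1-\alpha)^2]^{1/2}$ [15].

Set $\psi=i\phi$, $y=kx$, $\nu=\alpha+k^2$, and $p=F/k^2$. Equation (1) becomes

$$\phi_t=ik^2(\partial_y^2+1)(\phi-p)+iG(\phi),\qquad G(\phi)=(|\phi|^2-\nu+i)\phi . \tag{2}$$

The blue-detuned limit is $k\to\infty$ with $\nu$ and $p$ bounded. The damping, the nonlinearity, and the modulation depth then all remain of order one.

We label the waves by the intensity $I$ of the first comb line and by a real number $D$. Define

$$\rho=\sqrt{1+D^2},\qquad a=\sqrt I\,e^{i\vartheta},\qquad e^{-2i\vartheta}=-(D+i)/\rho,\qquad 0<\vartheta<\pi/2 .$$

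**Proposition 1.** *Fix $R$. For all large $k$, $|D|\le R$, and $0<I\le R$, there is an even, $2\pi/k$-periodic stationary solution with first Fourier coefficient $a$, for which*

$$\phi=\sqrt\rho+2a\cos kx+O(k^{-2}),\qquad \nu=2\rho+3I-D+O(k^{-2}),\qquad p^2=\rho+O(k^{-2}). \tag{3}$$

*The error bounds are uniform and also hold for first derivatives in $(D,\sqrt I)$.*

Thus $F/F_{\rm th}\to\sqrt\rho$. The two signs of $D$ give two branches that meet in a fold.

**Proposition 2.** *Fix $R$, and let $-\alpha$ be large and $F\le R|\alpha|$. Every nonconstant stationary solution with $|\psi|\le R$ and a period at most $|\alpha|^{1/2}/(2R^2)$ is a translate of a wave of Proposition 1, with $D$ and $I$ bounded in terms of $R$.*

The linearization about $\phi$, acting on a perturbation $u$ and its conjugate $v$, is $\mathcal L=-1-iH$, where

$$H=\sigma_3\left(-\partial_x^2+\alpha-\mathcal V\right),\qquad 
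\mathcal V=\begin{bmatrix}2|\phi|^2&\phi^2\\ \bar\phi^2&2|\phi|^2\end{bmatrix},\qquad 
\sigma_3=\begin{bmatrix}1&0\\0&-1\end{bmatrix}. \tag{4}$$

As in [2], we call the spectrum of $\mathcal L$ the dynamical spectrum. It splits according to the Bloch wavenumber $\xi$, with $|\xi|\le k/2$ and $\xi\in(2\pi/L)\mathbb Z$. We let $\Gamma$ be the supremum of its real parts. Translation invariance gives $\Gamma\ge0$.

## 3. STABILITY AND ACCESSIBILITY OF CNOIDAL WAVES

The ring enters through three numbers,

$$w_1=\frac{4\pi k}{L},\qquad 
m_P=\min_{M\equiv N\ ({\rm mod}\ 2)}\left|\frac{\pi^2}{L^2}(M^2-3N^2)-D-I\right|,\qquad 
m_S=\min_{j\ge1}\left|\frac{4\pi^2j^2}{L^2}-D-I\right| ,$$

where $M$ and $j$ are integers. On the line we set all three equal to zero. The stability conditions are

$$\text{(a) } 0<D,\qquad \text{(b) } 4D(D-I)<w_1^2,\qquad \text{(c) } 4\rho I<1+m_P^2,\qquad \text{(d) } I^2<1+m_S^2 . \tag{5}$$

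An inequality holds with margin $\eta$ if its two sides differ by at least $\eta$.

**Theorem 1.** *Fix $R,\eta>0$. There are $k_0,c>0$ such that the following holds for $k\ge k_0$, $|D|\le R$, $\eta\le I\le R$, and every circumference, including $L=\infty$.*

*(i) Suppose (a)–(d) hold with margin $\eta$. At $\xi=0$, zero is a simple eigenvalue and all other eigenvalues have ${\rm Re}\,\lambda\le-c$. At $\xi\ne0$, all eigenvalues have ${\rm Re}\,\lambda\le-c\min(1,k^2\xi^2)$.*

*(ii) If one of (a)–(d) is reversed with margin $\eta$, then $\Gamma\ge c$.*

*(iii) For $D\ge0$, uniformly as $k\to\infty$,*

$$\Gamma=\max\left\{\sqrt{1+Z},\ {\rm Re}\sqrt{4\rho I-m_P^2},\ {\rm Re}\sqrt{I^2-m_S^2}\right\}-1+o(1). \tag{6}$$

*Here $Z$ is the maximum over $w\in w_1\mathbb Z$, or over all real $w$ on the line, of*

$$z_+(w)=-w^2-6DI+2\sqrt{9D^2I^2+D(D+2I)w^2}. \tag{7}$$

In case (i) the wave is also nonlinearly stable. On a finite ring, small $H^2$ perturbations converge exponentially to a translate of the wave (Sec. S3). On the line, (i) implies diffusive spectral stability as defined in [16]. The main theorem of [16] then shows that perturbations that are small in $L^1\cap H^4$ decay in $L^2$ like $(1+t)^{-1/4}$.

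Each condition corresponds to one mechanism:

- Condition (a) is the saddle-node boundary.
- Condition (b) is the Eckhaus boundary, where a real eigenvalue crosses zero.
- Condition (c) is a Hopf boundary. A pump photon and a photon of the line $k$ create a pair near the wavenumbers $(1\pm\sqrt3)k/2$. The oscillation frequency is asymptotic to $\sqrt3k^2/2$.
- Condition (d) is the modulational instability of the line $k$ by itself.

Consider a fixed ring and $N\to\infty$, with $(D,I)$ in a compact subset of $D>0$, $0<I<1$. Conditions (a), (b), and (d) then hold. Condition (c) can fail only if $|M^2-3N^2|$ is bounded. Each Pell equation $M^2-3N^2=n$ with $n\neq0$ has finitely many classes of solutions under multiplication by $2+\sqrt3$, and $n=0$ is impossible. Hence all but $O(\log X)$ of the periodicities $N\le X$ are stable. This is true for any value of $\rho>1$.

For example, take $L=2\pi$ and $D=I=1/2$. Then (c) fails exactly when $M^2-3N^2$ equals $4$ or $6$. Every large $N$ is therefore stable, except those in the sequences $2,8,30,112,\dots$ and $1,5,19,71,\dots$, which both obey $N_{j+1}=4N_j-N_{j-1}$.

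We turn to accessibility. The continuous wave amplifies the wavenumbers $q$ with $|q^2+\alpha-2\rho|<|D|$, up to a vanishing error. For $q=k$ the left side is $|3I-D|$. The extra hypothesis below says that $k$ lies in this gain band and is the ring mode nearest its center.

**Theorem 2.** *Assume the hypotheses of Theorem 1(i), $L<\infty$, and*

$$|3I-D|\le\min(D,\,w_1/2)-\eta ,$$

*with $k_0$ increased if necessary. Let $\psi_0$ be any constant, for example $0$. There is a closed real subspace $\mathcal N\subset H^2$ of codimension two with the following property. If $\zeta\notin\mathcal N$ and $\sigma>0$ is small enough, depending on $\zeta$ and the parameters, then the solution of Eq. (1) with initial value $\psi_0+\sigma\zeta$ converges in $H^2$ to a translate of the period-$N$ wave.*

For a random $\zeta$ with a nondegenerate Gaussian law, the probability of reaching this wave therefore tends to one as $\sigma\to0$. On a fixed ring the theorem applies at any $\rho>1$, since one can take $I<\min(D/2,1/4\rho)$ and $N$ large.

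## 4. THE LONG-RING LIMIT

When $L/|\alpha|^{1/2}\to\infty$, we have $w_1\to0$. The spacing of the numbers minimized in $m_P$ is asymptotic to $\sqrt3w_1/2$ near zero, so $m_P\to0$ as well. Conditions (5) reduce to

$$0<D<I<\frac1{4\rho}. \tag{8}$$

In terms of the detuning, this triangle is

$$2\rho+2\sqrt{\rho^2-1}\;<\;\alpha+k^2\;<\;2\rho-\sqrt{\rho^2-1}+\frac{3}{4\rho}. \tag{9}$$

The Eckhaus and Hopf edges meet where $16\rho^2(\rho^2-1)=1$, that is, at

$$\rho_*=\tfrac12\sqrt{2+\sqrt5}. \tag{10}$$

The next theorem shows that no other cnoidal wave of comparable period is stable, whatever its amplitude.

**Theorem 3.** *Fix $R$. Let $\alpha\to-\infty$, $F/|\alpha|\to\sqrt\rho$, and $L/|\alpha|^{1/2}\to\infty$.*

*(i) Consider nonconstant stationary solutions that either have a period at most $R|\alpha|^{-1/2}$ or satisfy the hypotheses of Proposition 2. If a sequence of them has $\Gamma=0$, then $1\le\rho\le\rho_*$. Its members are eventually translates of waves of Proposition 1, and all limit points of $(D,I)$ satisfy $0\le D\le I\le1/(4\rho)$.*

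*(ii) If $1<\rho<\rho_*$, then for large $|\alpha|$ there is a stable wave for every $N$ with $\alpha+k^2$ in a given compact subinterval of (9). Such $N$ exist.*

The belt thus extends from $F_{\rm th}$ to $\sqrt{\rho_*}\,F_{\rm th}\approx1.0144\,F_{\rm th}$. The small waves of [6] lie at the corner $D=I=0$.

Maximizing Eq. (7) gives $Z=D(D-I)^2/(D+2I)$ for $D>I$. The Eckhaus and Hopf growth rates are therefore

$$\Gamma_E=\sqrt{1+\frac{D(D-I)^2}{D+2I}}-1,\qquad \Gamma_H=2\sqrt{\rho I}-1 . \tag{11}$$

The first is quadratic in the distance to its boundary, and the second is linear. This is consistent with the observation in [2] that the non-oscillatory transitions are much slower than the Hopf transitions.

Qi et al. predict the periodicity on a long ring from the fastest-growing wavenumber, $k^2=2\rho-\alpha$, and they confirm the prediction for $-2\le\alpha\le1$. At large blue detuning this rule cannot give the final state. It corresponds to $I=D/3$, for which $\Gamma_E=(1+4D^2/15)^{1/2}-1>0$. In fact, Eq. (9) places every stable wave with $\rho>1$ outside the gain band of the continuous wave. Direct access in the sense of Theorem 2 is a property of sufficiently short rings.

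## 5. CONCLUSION

We have determined the stable region of blue-detuned cnoidal waves for every circumference, the growth rates outside it, and the upper edge of the belt on long rings. We have also proved that these waves can be reached deterministically from an empty cavity.

The results are asymptotic, and we have not estimated $k_0$. The error in $F$ is of order one, so the formulas should not be compared quantitatively with the maps of [2], where $\alpha\ge-2$. We have not treated the red-detuned soliton limit. Theorem 3 also does not exclude stable states with periods longer than those stated. These questions are left open here.

---

# Supplementary material

Throughout, $\varepsilon=k^{-2}$, $\beta=-\alpha$, and $g=D+I$. We prove uniform statements by considering an arbitrary sequence with $k\to\infty$ and passing to subsequences along which all bounded quantities converge.

## S1. EXISTENCE AND UNIQUENESS OF THE WAVES

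**Proof of Proposition 1.** Stationary solutions obey

$$(\partial_y^2+1)(\phi-p)+\varepsilon G(\phi)=0. \tag{S.1}$$

Let $X$ be the real Banach algebra of even, complex-valued, $2\pi$-periodic $H^2$ functions of $y$. Write $\phi=p+2a\cos y+\chi$, where $\chi$ has no $\cos y$ component. The operator $\partial_y^2+1$ has a bounded inverse on such functions. For bounded $(a,\nu,p)$, the contraction principle gives a unique small $\chi=O(\varepsilon)$ that solves all components of Eq. (S.1) other than $\cos y$. It is smooth in all parameters, up to $\varepsilon=0$, and it is constant in $y$ when $a=0$.

The remaining component is

$$(2p^2+3|a|^2-\nu+i)a+p^2\bar a+\varepsilon r=0,$$

where $r$ is smooth and vanishes at $a=0$. Hence $r/a$ is smooth in $(\sqrt I,\vartheta)$ up to $I=0$. Division by $a$ gives

$$2p^2+3I-\nu+i+p^2e^{-2i\vartheta}=O(\varepsilon). \tag{S.2}$$

At $\varepsilon=0$ this has the nondegenerate solution $p^2=\rho$, $\nu=2\rho+3I-D$. The implicit function theorem gives Eq. (3). ∎

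**Proof of Proposition 2.** In the variable $x$ the stationary equation is

$$\phi''+(\beta+i+|\phi|^2)\phi=F. \tag{S.3}$$

Let $d$ be the period. The difference $\delta$ of two $d$-periodic solutions bounded by $R$ has Fourier coefficients that satisfy

$$\sum_q(q^2-\beta)^2|\delta_q|^2\le9R^4\sum_q|\delta_q|^2 .$$

So $\delta=0$ if $\delta_q=0$ whenever $|q^2-\beta|<4R^2$.

Two distinct positive wavenumbers in this window would have $|q^2-q'^2|\ge(2\pi/d)\sqrt\beta>8R^2$, which is impossible. If the window contains none, then $\phi$ equals all its translates and is constant. It therefore contains exactly one, which we call $k$. Comparing $\phi$ with $\phi(\cdot+2\pi/k)$ shows that $\phi$ has period $2\pi/k$. Thus $\phi$ solves Eq. (S.1) with bounded $\nu$ and $p$.

Let $\phi_n$ be its Fourier coefficients in $y$. Translate so that $\phi_1$ and $\phi_{-1}$ have the same argument. Put $\delta=\phi(y)-\phi(-y)$, $b=|\delta_1|=\big||\phi_1|-|\phi_{-1}|\big|$, and $s=|\phi_1|+|\phi_{-1}|$. The equations for $\delta$ and for $\phi_y$ give

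$$\|\delta\|_{L^2}\le Cb,\qquad \sum_{|n|\ge2}n^2|\delta_n|^2\le C\varepsilon^2b^2,\qquad \sum_{|n|\ge2}n^2|\phi_n|^2\le C\varepsilon^2s^2 .$$

Multiplying Eq. (S.1) by $\bar\phi_y$ and integrating the real part gives $\sum_n n|\phi_n|^2=0$. Hence

$$bs\le\sum_{n\ge2}n|\delta_n|(|\phi_n|+|\phi_{-n}|)\le C\varepsilon^2bs .$$

Since $b\le s$, it follows that $b=0$, so $\phi$ is even.

By Eq. (S.1), $\chi=O(\varepsilon)$, so the reduction in the previous proof applies. We have $a\ne0$ because $\phi$ is nonconstant. The imaginary part of Eq. (S.2) gives $p^2\sin2\vartheta=1+O(\varepsilon)$. After a shift by half a period if needed, $0<\vartheta<\pi/2$ and $D=-\cot2\vartheta$ is bounded. Local uniqueness in the implicit function theorem completes the proof. ∎

## S2. DYNAMICAL SPECTRUM OF THE LINEARIZED LLE

Let $\theta=\xi/k$, and expand $(u,v)=e^{i\xi x}\sum_n(u_n,v_n)e^{inkx}$. Then

$$H=A+B,\qquad A=k^2\sigma_3\,{\rm diag}\left[(n+\theta)^2-1\right],\qquad B=\sigma_3(\nu-\mathcal V).$$

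An eigenvalue $\mu$ of $H$ gives $\lambda=-1-i\mu$. The operator $B$ does not depend on $\theta$. By Eq. (3), it converges in norm when $k\to\infty$ and $(D,I)$ converges. We allow the limit $I=0$ in this section.

In the limit, the diagonal entries of $\nu-\mathcal V$ equal $\nu-2\rho-4I=-g$. The other Fourier coefficients that we need are

$$(|\phi|^2)_{\pm2}=I,\qquad(\phi^2)_0=\rho+2a^2,\qquad(\phi^2)_{\pm1}=2\sqrt\rho\,a,\qquad(\phi^2)_{\pm2}=a^2 .$$

**Lemma 1.** *Let $A_j$ be diagonal, let $B_j\to B$ in norm, and let $P$ project onto a fixed finite set of coordinates. Suppose $PA_j\to A_P$, while all other entries of $A_j$ tend uniformly to infinity in modulus. Then, in bounded sets, the eigenvalues of $A_j+B_j$ converge with multiplicity to those of the matrix $A_P+PBP$.*

*Proof.* For bounded $\mu$, the inverse of the complementary block of $A_j+B_j-\mu$ tends to zero in norm. The Schur complement therefore tends to $A_P+PBP-\mu$. By block inversion, the resolvent converges in norm to $P(A_P+PBP-\mu)^{-1}P$, locally uniformly away from the eigenvalues of the matrix. The Riesz projections then converge, and so do their ranks. ∎

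We apply the lemma in three situations. Subtracting a real constant from $A$ does not change ${\rm Re}\,\lambda$.

**Type E: $w=2k\xi$ converges.** Keep $u_{\pm1}$ and $v_{\pm1}$, whose entries in $A$ tend to $\pm w$ and $\mp w$. Substitute $u_{\pm1}=e^{i\vartheta}(r_\pm+is_\pm)$ and $v_{\mp1}=e^{-i\vartheta}(r_\pm-is_\pm)$, and use $\rho e^{-2i\vartheta}=-(D+i)$. The limiting eigenvalue problem is

$$(\lambda\pm iw)r_\pm=r_\mp-r_\pm-D(s_++s_-),$$

$$(\lambda\pm iw)s_\pm=-(s_++s_-)+D(r_\pm-r_\mp)+2Ir_\pm+4Ir_\mp .$$

The sums $r,s$ and the differences $r',s'$ obey

$$\lambda r+iwr'=-2Ds,\qquad(\lambda+2)r'+iwr=0,$$

$$(\lambda+2)s+iws'=6Ir,\qquad\lambda s'+iws=2(D-I)r' .$$

With $z=\lambda(\lambda+2)$, the determinant condition is

$$(z+w^2)^2+12DIz-4D(D-I)w^2=0. \tag{S.4}$$

For $D\ge0$ both roots $z$ are real, and the larger is given by Eq. (7). Their sum is $-2w^2-12DI$, and their product is $w^2[w^2-4D(D-I)]$. For either sign of $D$, a negative product gives a positive root. A real root $z$ gives an unstable $\lambda$ if $z>0$, and two eigenvalues with negative real part if $z<0$.

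**Type P: the Bloch class contains $Q\pm k/2$, and $\Delta=Q^2-3k^2/4-g$ converges.** Keep the $u$ mode at $Q+lk/2$ and the $v$ mode at $Q-lk/2$, where $l=\pm1$. Subtract $lQk$ from $A$. Another $u$ mode or $v$ mode could have the same limiting value of $A/k^2$ only if $2\theta$ tended to an integer. The limit of $2\theta$ is irrational, so Lemma 1 applies. The matrix and its growth rates are

$$\begin{bmatrix}\Delta&-2\sqrt\rho\,a\\2\sqrt\rho\,\bar a&-\Delta\end{bmatrix},\qquad{\rm Re}\,\lambda=-1\pm{\rm Re}\sqrt{4\rho I-\Delta^2}. \tag{S.5}$$

On the ring, $Q=\pi M/L$ with $M\equiv N\pmod 2$. The smallest value of $|\Delta|$ is therefore $m_P$.

**Type S: $\xi$ converges and $|w|\to\infty$.** Keep $(u_1,v_{-1})$ and subtract $w$, or keep $(u_{-1},v_1)$ and subtract $-w$. The entries of the other pair are at distance $2|w|+O(1)$. All remaining entries are at distance at least $k^2/2$. We obtain

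$$\begin{bmatrix}\xi^2-g&-a^2\\ \bar a^2&g-\xi^2\end{bmatrix},\qquad{\rm Re}\,\lambda=-1\pm{\rm Re}\sqrt{I^2-(\xi^2-g)^2}. \tag{S.6}$$

**Lemma 2.** *Every sequence of eigenvalues with ${\rm Re}\,\lambda\ge-1/2$ has a subsequence of type E, P, or S, along which ${\rm Re}\,\lambda$ tends to a value given by Eq. (S.4), (S.5), or (S.6).*

*Proof.* We have $1/2\le{\rm Im}\,\mu\le\|B\|$. Since $\sigma_3H$ is self-adjoint, an eigenvector satisfies ${\rm Im}\,\mu\,(\|u\|^2-\|v\|^2)=0$. Normalize it so that $\|u\|=\|v\|=1$. Because $(A-\mu)(u,v)=-B(u,v)$ is bounded, there are integers $n,m$ with

$$k^2[(n+\theta)^2-1]=\mu+O(1),\qquad k^2[1-(m+\theta)^2]=\mu+O(1).$$

Subtracting and setting $l=n-m$, we find

$$(2\theta+n+m)^2=4-l^2+O(\varepsilon).$$

Thus $|l|\le2$, and we may take $n$ and $m$ constant.

- If $l=0$, then $n=\pm1$ and $\theta=O(\varepsilon)$. This is type E.
- If $|l|=1$, we have type P, with $Q=k(2\theta+n+m)/2$.
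- If $|l|=2$, then $n+m$ is even and $|2\theta|\le1$. Hence $n+m=0$ and $\xi=O(1)$. This is type E if $w$ stays bounded, and type S otherwise.

In each case $\mu$ is within $O(1)$ of the constant that was subtracted from $A$, so Lemma 1 applies. ∎

## S3. PROOF OF THE STABILITY MAP

**Theorem 1(i).** Suppose the claim fails with $c=1/j$ along a sequence with $k\to\infty$. The offending eigenvalues have $\liminf{\rm Re}\,\lambda\ge0$, so Lemma 2 applies. Conditions (c) and (d) exclude types P and S.

Consider type E with a limit $w\ne0$. Then $|2k\xi|\ge w_1$, so (b) gives $w^2\ge4D(D-I)+\eta$. Both roots of Eq. (S.4) are negative, which is a contradiction.

If the limit is $w=0$, the roots are $z=0$ and $z=-12DI$. The offending eigenvalues must then tend to $\lambda=0$, which is a simple root. The entries of $A$ are

$$\pm\left[k^2(n^2-1)+nw+\varepsilon w^2/4\right],$$

so Lemma 1 holds uniformly for complex $w$ in a small disc. There is thus exactly one eigenvalue $\ell_j(w)$ near zero. It is analytic in $w$ and converges uniformly to the corresponding root of Eq. (S.4).

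Translation invariance gives $\ell_j(0)=0$. Since $\phi$ is even, reflection gives $\ell_j(-w)=\ell_j(w)$. By Cauchy's formula, $\ell_j(w)/w^2$ also converges uniformly near $w=0$. Equation (S.4) then yields

$$\ell_j(w)=\left[\frac{D-I}{6I}+o(1)\right]w^2\qquad(j\to\infty,\ w\to0).$$

If $\xi=0$, the eigenvalue is the simple translational one, which is permitted. If $\xi\ne0$, then $w_1\to0$, and (b) gives $4D(I-D)\ge\eta$ in the limit. The claimed bound then holds, which is again a contradiction.

**Theorem 1(ii).** If the limit of $D$ is negative, Eq. (S.4) at $w=0$ has the positive root $z=-12DI$. Assume now that the limit of $D$ is nonnegative.

- If (b) is reversed, take $w=w_1$. If $w_1\to0$, take instead admissible values with $w^2\to2D(D-I)$. In both cases the product of the roots is negative.
- If (c) is reversed, the minimizing $M$ gives an unstable sequence of type P.
- If (d) is reversed, the minimizing $\xi=2\pi j/L$ is bounded and satisfies $\xi^2\ge D+I-\sqrt{I^2-1}$. This lower bound has a positive limit, so the sequence is of type S and is unstable.

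On the line we choose $\Delta=0$ or $\xi^2=g$ in the last two cases. Lemma 1 then supplies eigenvalues of $\mathcal L$ whose real parts have a positive limit.

**Theorem 1(iii).** Lemma 2 and continuity of the three formulas give the upper bound on $\Gamma$. For the lower bound, we need only consider a term in Eq. (6) whose limit exceeds one. Its maximizer has bounded $w$, $\Delta$, or $\xi$ and is of the corresponding type, as in part (ii). Lemma 1 gives the required eigenvalue. ∎

**Nonlinear stability on a finite ring.** We follow the route of [17]. Fix the wave, and let $(H-\mu)U=f$ with $U=(u,v)$ and ${\rm Im}\,\mu\ge1/2$. Self-adjointness of $\sigma_3H$ gives

$$\left|\|u\|^2-\|v\|^2\right|\le2\|f\|\|U\|.$$

For large positive ${\rm Re}\,\mu$, the second component of the equation gives $\|v\|\le C(\|U\|+\|f\|)/{\rm Re}\,\mu$. For large negative ${\rm Re}\,\mu$, the same bound holds for $\|u\|$ with $|{\rm Re}\,\mu|$. Hence $\|U\|\le C\|f\|$ when $|{\rm Re}\,\mu|$ is large.

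With Theorem 1(i), the Gearhart-Prüss theorem now gives exponential decay of $e^{t\mathcal L}$ on the spectral complement of the translational mode. This holds in $L^2$, and hence in $H^2$, the domain of $\mathcal L$. The nonlinearity is smooth on $H^2$. The standard theorem on a family of translates with a simple zero eigenvalue and a decaying complement [18] gives exponential convergence to a translate.

## S4. ACCESS FROM AN EMPTY CAVITY

For $\alpha<0$ there is a unique continuous wave $\phi_c$, and $\phi_c=p+O(\varepsilon)$. It is stable to uniform perturbations. The equation for uniform solutions is a planar system with bounded orbits and divergence $-2$. By the Poincaré-Bendixson theorem, every uniform solution converges exponentially to $\phi_c$.

The eigenvalues of the linearization $\mathcal L_c$ at $\phi_c$, for wavenumber $q$, are

$$-1\pm\sqrt{|\phi_c|^4-(q^2+\alpha-2|\phi_c|^2)^2}.$$

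For ring modes $q\ne\pm k$ we have $|q^2-k^2|\ge w_1(1-1/2N)$, where $N=2k^2/w_1$. The hypothesis of Theorem 2 therefore implies, for large $k$, that only $q=\pm k$ attain the largest growth rate $\Lambda$, and that $\Lambda>0$. The corresponding eigenspace is the real span of $e\cos kx$ and $e\sin kx$, for some complex $e\neq0$.

**Step 1: averaging.** We work first in the invariant space $X$ of Sec. S1. The unitary group $T(\tau)=\exp[i\tau(\partial_y^2+1)]$ is $2\pi$-periodic. The function $Y=T(-k^2t)(\phi-p)$ obeys

$$Y_t=iT(-k^2t)\,G\big(p+T(k^2t)Y\big).$$

The right side is polynomial in $Y$, has bounds independent of $k$, and has period $h=2\pi\varepsilon$ in $t$. Let $\bar G(Y)$ be its time average. The map over one period is $Y\mapsto Y+h\bar G(Y)+O(h^2)$, in $C^1$ on bounded sets.

At multiples of $h$ we have $Y=\phi-p$. The LLE flow over the time $h\lfloor1/h\rfloor$ is therefore an Euler scheme for $Y_t=\bar G(Y)$. Near any bounded orbit, it converges in $C^1$ to the time-one map of that equation, taken with the limiting values of $\nu$ and $p$.

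The plane $Y=2a\cos y$, with $a$ now a variable, is fixed by $T$ and invariant under the averaged flow. On it,

$$\dot a=-a+i\left[(2\rho+3|a|^2-\nu)a+\rho\bar a\right]. \tag{S.7}$$

Linearize the averaged flow at a point of this plane. A term that is complex-linear in the perturbation couples $\cos my$ to $\cos ny$ only if $n=m$. A conjugate-linear term survives the averaging only if $n^2+m^2=2$. On each mode $n\ne1$, the linearization is thus multiplication by a number with real part $-1$.

**Step 2: a connecting orbit.** Since $|3I-D|<D$, the only equilibria of Eq. (S.7) are $0$ and $\pm\sqrt Ie^{i\vartheta}$. The origin is a saddle. The other two are sinks, with $\lambda(\lambda+2)=-12DI$. The function

$$\mathcal E=(2\rho-\nu)|a|^2+\tfrac32|a|^4+\rho\,{\rm Re}\,a^2$$

obeys $\dot{\mathcal E}=-2\mathcal E-3|a|^4$, so forward orbits are bounded. The divergence is $-2$, which excludes periodic orbits and homoclinic loops. Each unstable branch of the origin therefore converges to a sink.

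By Step 1, these equilibria are hyperbolic in $X$, and the origin has one unstable direction. Hyperbolic fixed points, their local unstable manifolds, and the local basin of a sink persist under $C^1$-small changes of a map. The perturbed fixed points are $\phi_c$, the cnoidal wave, and its shift by half a period.

For large $k$, the unstable branches of $\phi_c$ in $X$ consequently converge to the wave or to its shift. The flow on the one-dimensional unstable manifold is smooth, so it contains a solution with

$$\gamma(s)=\phi_c+e^{\Lambda s}e\cos kx+O(e^{2\Lambda s})\qquad(s\to-\infty). \tag{S.8}$$

By translating in $x$ and $s$, we can replace $e\cos kx$ by any nonzero vector of the leading eigenspace.

**Step 3: noise.** Fix $k$ and work in $H^2$ on the ring. The bootstrap below is of the kind used in [19]. The explicit $2\times2$ blocks of $\mathcal L_c$ show that $e^{-\Lambda t}e^{t\mathcal L_c}\to\Pi$ in norm, where $\Pi$ is the projection onto the leading eigenspace.

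Let $S(t,s)$ be the linearized evolution along the uniform solution $\phi_h$ that starts at $-i\psi_0$. Its generator differs from $\mathcal L_c$ by a bounded operator of norm $O(e^{-ct})$. Duhamel's formula and Gronwall's inequality give $\|S(t,s)\|\le Ce^{\Lambda(t-s)}$. They also show that

$$\Pi_s=\lim_{t\to\infty}e^{-\Lambda(t-s)}S(t,s)=\Pi+O(e^{-cs})$$

exists and has range in that of $\Pi$. For large $s$ it has rank two. Since $S(s,0)$ is invertible, $\Pi_0=e^{-\Lambda s}\Pi_sS(s,0)$ also has rank two. Let $\mathcal N=\{\zeta:\Pi_0(-i\zeta)=0\}$. Take $\zeta\notin\mathcal N$ and put $u_0=-i\zeta$.

The nonlinear terms are quadratic in $\phi-\phi_h$. Duhamel's formula and a continuity argument give

$$\|\phi(t)-\phi_h(t)-\sigma S(t,0)u_0\|\le C(\sigma e^{\Lambda t})^2$$

as long as $\sigma e^{\Lambda t}\le e^{\Lambda s_0}$, for some fixed, sufficiently negative $s_0$. Put $t_\sigma=\Lambda^{-1}\ln(1/\sigma)$, and choose $\gamma$ in Eq. (S.8) with leading vector $\Pi_0u_0$. For every fixed $s\le s_0$,

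$$\limsup_{\sigma\to0}\|\phi(t_\sigma+s)-\gamma(s)\|\le Ce^{2\Lambda s}.$$

For $r\in[s,s_0]$, both $\phi(t_\sigma+r)$ and $\gamma(r)$ lie within $Ce^{\Lambda r}+o(1)$ of $\phi_c$. Gronwall's inequality then shows that, as $\sigma\to0$, their difference grows over this interval by a factor at most $Ce^{\Lambda(s_0-s)}$, with $C$ independent of $s$. Hence

$$\limsup_{\sigma\to0}\|\phi(t_\sigma+s_0)-\gamma(s_0)\|\le Ce^{\Lambda s}.$$

Letting $s\to-\infty$ gives $\phi(t_\sigma+s_0)\to\gamma(s_0)$. By Sec. S3, the basin of attraction of the family of translates of the wave is open. It contains $\gamma(s_0)$, which proves Theorem 2. ∎

## S5. THE BELT ON LONG RINGS

We first exclude waves of large amplitude.

**Lemma 3.** *In the limit of Theorem 3, stationary solutions with a period $d\le R\beta^{-1/2}$ and amplitude $\mathcal A=\max|\phi|\to\infty$ have $\Gamma\to\infty$.*

*Proof.* Put $K^2=\beta+\mathcal A^2$, $b=\mathcal A^2/K^2$, and $\phi=\mathcal AW(Kx)$. Equation (S.3) becomes

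$$W''+(1-b+b|W|^2)W=f-iW/K^2,\qquad f=F/(\mathcal AK^2).$$

The right side is $O(1/\mathcal A)$, and $W$, $W'$, $W''$ are bounded. Define

$$E=|W'|^2+(1-b)|W|^2+\tfrac b2|W|^4,\qquad J={\rm Im}(\bar WW').$$

Then

$$(E-2f\,{\rm Re}\,W)'=-2J/K^2,\qquad J'=-f\,{\rm Im}\,W-|W|^2/K^2. \tag{S.9}$$

The first identity shows that $J$ has zero mean. Integrating both identities over at most one period $Kd$ gives $J=O(1/\mathcal A)$ and $E=E_0+O(1/\mathcal A)$. Here $E_0\in[1/2,C]$ is the value of $E$ at a maximum of $|W|$.

The quantity $J$ is the determinant of the real matrix with columns $W$ and $W'$, and the norm of this matrix is bounded below. At every point, $(W,W')$ is therefore within $O(1/\mathcal A)$ of a constant phase times real data of energy $E_0$. The real solutions of the unperturbed equation with this energy change sign after a half period $\tau$, which is bounded. Gronwall's inequality gives

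$$W(s+\tau)+W(s)=O(1/\mathcal A)\quad\text{for all }s.$$

Denoting the mean by angle brackets, we obtain $\langle W\rangle=O(1/\mathcal A)$. The same local approximation gives $\langle|W|^2\rangle\ge c$. The mean of the second identity in Eq. (S.9) is $\langle|W|^2\rangle=-(F/\mathcal A)\,{\rm Im}\langle W\rangle$. Hence $\mathcal A^2=O(\beta)$, and $Kd$ is bounded.

Along a subsequence, $b\to b_0<1$, and $W$ converges to a constant phase times a real, nonconstant solution $W_0$ of the unperturbed equation. The period $Kd$ tends to a period of $W_0$.

*Case $b_0>0$.* Here $W_0$ is a cn standing wave of the focusing cubic Schrödinger equation. The linearization about any such wave has spectrum in the open right half-plane on $L^2(\mathbb R)$ [20]. Some Bloch operator of the limit of $H/K^2$ thus has an eigenvalue with positive imaginary part. The Bloch parameters of the ring become dense because $L/d\to\infty$. After the period is rescaled to one, the Bloch operators converge in the norm-resolvent sense. The eigenvalue persists, and $\Gamma\ge cK^2-1$.

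*Case $b_0=0$.* After a translation, $\phi=\mathcal A[e^{i\omega}\cos kx+o(1)]$, where $k=2\pi m/d$ for a fixed integer $m$, and $\mathcal A/k\to0$. The $e^{ikx}$ component of Eq. (S.3) gives $\nu=[3/4+o(1)]\mathcal A^2$. Choose a ring wavenumber $\xi$ with $\xi^2/\mathcal A^2\to1/4$.

Apply Lemma 1 to $(H-2k\xi)/\mathcal A^2$, keeping the $u$ mode at $\xi+k$ and the $v$ mode at $\xi-k$. The other entries have modulus at least $ck/\mathcal A\to\infty$. The limiting matrix has zero diagonal and off-diagonal entries $-e^{2i\omega}/4$ and $e^{-2i\omega}/4$. Its eigenvalues are $\pm i/4$, so $\Gamma\ge[1/4+o(1)]\mathcal A^2-1$. ∎

**Proof of Theorem 3(i).** By Lemma 3, a sequence with $\Gamma=0$ has bounded amplitude. Proposition 2 then identifies its members with waves of Proposition 1. Let $(D,I)$ be a limit point. Then $I\ge0$ and $\rho=\sqrt{1+D^2}\ge1$.

Since $w_1\to0$, every real $w$ and every real $\Delta$ is a limit of admissible values. If $D(D-I)>0$, the choice $w^2=2D(D-I)$ gives a positive root of Eq. (S.4). If $4\rho I>1$, the choice $\Delta=0$ gives an instability by Eq. (S.5). Both contradict $\Gamma=0$. Hence $0\le D\le I\le1/(4\rho)$. In particular $4\rho\sqrt{\rho^2-1}\le1$, which means $\rho\le\rho_*$.

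**Proof of Theorem 3(ii).** By Proposition 1, the map $(D,I)\mapsto(\nu,p^2)$ is $C^1$-close on compact sets to $(D,I)\mapsto(2\rho+3I-D,\rho)$. The latter is a diffeomorphism for $D>0$.

Suppose $\nu=\alpha+k^2$ lies in a compact subinterval of (9). Since $p^2=F^2/k^4\to\rho$, for large $k$ the pair $(\nu,p^2)$ is attained at a point of a fixed compact subset of the triangle (8). All four conditions (5) hold there with a fixed margin, and Theorem 1(i) applies.

Finally, consecutive values of $N$ change $\alpha+k^2$ by $w_1[1+o(1)]\to0$. Any subinterval of positive length therefore contains such values. ∎
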